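\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notat}[thm]{Notation}
\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\mni}{\medskip\noindent}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ol}{\overline}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\se}{\mathrm{sec}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Ch}{\mathrm{Chain}}

\title[Sections of rationally simply connected fibrations]
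{Sections of rationally simply connected fibrations:
a short proof of the theorem of de Jong, He and Starr}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a family of varieties over a curve whose general fibre is
rationally simply connected by chains of free lines and contains a very
twisting scroll. De Jong, He and Starr proved that in every large degree
the space of sections has a distinguished component whose Abel map has
rationally connected general fibre. We give a short proof of this theorem,
and deduce from it their result on rational sections over surfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec-intro}

\noindent
Our ground field $k$ is algebraically closed of characteristic $0$. By
\cite{GHS}, every family of rationally connected varieties over a curve has
a section. What can be said over a surface? One may sweep out the surface by
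a pencil of curves and try to apply \cite{GHS} over the base of the pencil.
For this one needs, over each curve, a rationally connected variety of
sections which is canonical enough to move with the curve. De Jong, He and
Starr \cite{dJHS} found such varieties among the fibres of an Abel map.

\mni
Their hypotheses concern a polarized smooth projective variety $Y$. It is
\emph{rationally simply connected by chains of free lines} if the lines
through a general point form a rationally connected variety and if, for some
$n$, so do the chains of $n$ free lines joining two general points. A
\emph{very twisting scroll} in $Y$ is a family of lines over $\PP^1$ whose
normal sheaf is sufficiently positive, see Definition \ref{defn-twisting}.
The main theorem of \cite{dJHS} reads as follows.

\begin{thm}
\label{thm-A}
See Theorem \ref{thm-main}. Let $f : X \to C$ be a morphism from a smooth
projective variety onto a smooth projective curve, and let $\cL$ be an
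$f$-ample invertible sheaf. Suppose that the geometric generic fibre is
rationally simply connected by chains of free lines, and that some geometric
fibre has a very twisting scroll. Then for $e \gg 0$ the space of sections
of degree $e$ has a canonical irreducible component $Z_e$ on which the Abel
map $s \mapsto s^*\cL \in \Pic^e(C)$ is dominant with rationally connected
general fibre.
\end{thm}

\begin{cor}
\label{cor-A}
See Corollary \ref{cor-main}. Let $f : X \to S$ be a morphism from a smooth
projective variety onto a smooth projective surface, with an $f$-ample
invertible sheaf. If the geometric generic fibre is rationally simply
connected by chains of free lines and has a very twisting scroll, then $f$
has a rational section.
\end{cor}

\noindent
The proof goes as follows. Let $g$ be the genus of $C$. Call two free
sections \emph{adjacent} if they lie on a common surface ruled by lines. This
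makes the free sections into a graph, about which we prove three things.
\begin{enumerate}
\item Two sections of degree $e$ with the same Abel image are connected by a
chain of rational curves if they are joined by a path whose other vertices
have degree at most $e-2g-1$ (Lemma \ref{lem-path}).
\item General members of two given components are joined by a path of
bounded degree (Proposition \ref{prop-connect}). This uses chains of lines.
\item For $e \gg 0$, a general member of $Z_{e+2g+1}$ is adjacent to a
general member of $Z_e$ (Proposition \ref{prop-descend}). This uses the very
twisting scroll.
\end{enumerate}
Given two general sections in a fibre of the Abel map, we walk down from
both to a fixed degree by (3), join the ends by (2), and apply (1).

\mni
Much of the geometry here is due to de Jong, He and Starr. The construction
of $Z_e$ by attaching lines is theirs. So are the two kinds of rational
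curves used in (1), see \cite[Lemmas 8.3--8.5]{dJHS}, and the plan of using
first the chains and then the scroll. Statement (2) is a version of
\cite[Lemma 8.6]{dJHS}. Very twisting surfaces originate in \cite{HS}. The
original argument is presented again in \cite{Starr}, surveyed in
\cite{Voisin}, and adapted to homogeneous spaces of higher Picard number in
\cite{Zhu}. We use no result from these papers. Three changes make the
present proof shorter.

\mni
The main one concerns (3). One makes a section twisting by attaching twisting
rational curves to it, and the difficulty is to know that the result lies in
$Z_e$. In \cite[Sections 9 and 11]{dJHS} this is done by developing a second
theory of components, for rational curves in a fibre, and by improving the
given scroll to a ``wonderful'' one. Neither step is necessary. A covering
space argument shows that, once $e$ is large, attaching a curve of degree $d$
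from a fixed family has the same effect as attaching $d$ lines (Lemma
\ref{lem-absorb}). Thus the scroll can be used as it is given. (Deformation
equivalence of curves after attaching teeth is studied much more generally
in \cite{KT}.)

\mni
The second change is a single lemma on lifting free sections (Lemma
\ref{lem-lift}). It rests on the generic smoothness argument of
\cite[1.1]{KMMb}, as do \cite[3.12, 3.15, 3.16]{dJHS}, but we let the section
being lifted vary together with the prescribed points. The lift then stays
in the smooth locus of the fibration. This replaces the peaceful points, the
$m$-free sections and the study of divisors swept out by nonfree lines in
\cite[Sections 3, 6 and 10]{dJHS}.

\mni
The third change is to go down $2g+1$ degrees at a time, from section to
section. There is then no induction over boundary strata and no need to
bound the degrees of ruled surfaces. The irreducibility of the general fibre
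of the Abel map needs no separate proof. Nor do we need the assumption, made
in \cite[Theorem 12.1]{dJHS}, that all fibres of $f$ are irreducible.

\mni
{\bf Applications.} In \cite[Sections 13--15]{dJHS} the hypotheses are
verified for homogeneous varieties of Picard number one. Corollary
\ref{cor-A} then leads to the last open case of Serre's Conjecture II over
function fields of surfaces. We have nothing to add to that part of the
paper.

\section{Free sections}
\label{sec-free}

\noindent
In Sections \ref{sec-free}--\ref{sec-twisting} we take $k$ uncountable. We
fix a smooth connected projective curve $C$ of genus $g$ and put
$$
c = 2g+1.
$$
Varieties are irreducible. A variety is called \emph{rationally connected} if
a smooth projective model of it is. For a scheme or a stack the term refers
to the reduced coarse space, and includes being nonempty and irreducible.
We use resolution of singularities, generic smoothness, and the existence
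and deformation theory of spaces of maps from curves \cite{Kol, FP, Beh}.
Beyond these, the proof of the main theorem needs only two results.

\begin{thm}
\label{thm-GHS}
See \cite[Theorem 1.1]{GHS} and \cite[IV.6.10]{Kol}. Let $V \to C$ be a
morphism from a smooth projective variety with rationally connected general
fibre. Any finite set of points lying in distinct smooth fibres is contained
in a section.
\end{thm}

\begin{thm}
\label{thm-KMM}
See \cite{KMMa} and \cite[IV.3.9--3.11]{Kol}. A smooth projective variety is
rationally connected if two general points are joined by a chain of rational
curves. In that case any two points lie in the image of a morphism from
$\PP^1$. If one geometric fibre of a smooth projective family over a variety
is rationally connected, then all are.
\end{thm}

\begin{defn}
\label{defn-free}
Let $W \to C$ be smooth and quasi-projective. A \emph{nodal section} of $W$
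is a morphism $a : C' \to W$, where $C'$ is a nodal curve obtained from $C$
(the \emph{handle}) by attaching trees of rational curves, such that the
composite $C' \to C$ is the contraction of these trees. We do not ask for
stability. A vector bundle $\cE$ on $C'$ is \emph{free} if
$H^1(C', \cE(-t)) = 0$ for every $t \in C$, the twist being by the pullback
of $\OO_C(-t)$. The nodal section $a$ is \emph{free} if $a^*T_{W/C}$ is. A
morphism from $\PP^1$ to a fibre of $W$ is \emph{free} if the pullback of
$T_{W/C}$ is globally generated.
\end{defn}

\noindent
When $W \to C$ is not smooth, these terms refer to its smooth locus $W^\sm$.
If $W$ is smooth over $k$, then every section lies in $W^\sm$. The scheme of
sections $\Sec(W)$ is a countable union of quasi-projective schemes, and its
tangent space at a section $s$ of $W^\sm$ is $H^0(s^*T_{W/C})$. We record
three standard facts.
\begin{enumerate}
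\item[(F1)] A free bundle has $H^1 = 0$, and on $C$ it is globally generated.
On $C$ the following are free: line bundles of degree $\geq 2g$, extensions
of free bundles, and bundles receiving a generically surjective map from a
free bundle.
\item[(F2)] If $s$ is a free section, then $\Sec(W)$ is smooth at $s$ and the
evaluation $\Sec(W) \times C \to W$ is smooth along $\{s\} \times C$. If a
$C$-morphism $p : V \to W$ is smooth along a section $\gamma$ and
$H^1(\gamma^*T_p) = 0$, then $\Sec(V) \to \Sec(W)$ is smooth at $\gamma$.
\item[(F3)] Attaching a free rational curve at a smooth point of a free nodal
section gives a free nodal section. This is because $H^1(\PP^1,\cE(-1)) = 0$
for $\cE$ globally generated.
\end{enumerate}

\begin{lem}
\label{lem-smooth}
The free nodal sections form a smooth open substack of the algebraic stack
of all nodal sections of $W^\sm$. The sections are dense in this substack.
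\end{lem}

\begin{proof}
Openness follows from semicontinuity and the properness of $C$. Let
$a : C' \to W^\sm$ be free, and consider
$$
\lambda : \mathrm{Ext}^1(\Omega_{C'}, \OO_{C'}) \longrightarrow
H^1(C', a^*T_W).
$$
Its cokernel is an obstruction space for the pair $(C',a)$. Its kernel
consists of the first order deformations of $C'$ to which $a$ extends. As
$H^1(a^*T_{W/C}) = 0$, the target of $\lambda$ is $H^1(C, T_C)$. Let
$D \subset C$ be the divisor of attachment points. The locally trivial
deformations of $C'$ include $H^1(C, T_C(-D))$, which maps onto $H^1(C,T_C)$.
So there are no obstructions, and $\ker\lambda$ maps onto the space of first
order deformations of the nodes. Hence all nodes can be smoothed.
\end{proof}

\noindent
The next lemma will be applied three times: to $X \to C$, to the space of
chains, and to the space of pointed lines.

\begin{lem}
\label{lem-lift}
Let $p : V \to W$ be a $C$-morphism of projective varieties dominating $C$.
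Suppose that $V$ is smooth over $k$ and that the geometric generic fibre of
$p$ is rationally connected. Let $V' \subset V$ be a dense open subset, and
let $H \subset \Sec(W)$ be a nonempty connected open set of free sections.
Then $V$ has a section $\gamma$ meeting $V'$ such that $p\gamma \in H$, the
morphism $p$ is smooth along $\gamma$, and $\gamma^*T_p$ is free. In
particular $\gamma$ is free, and $\Sec(V) \to \Sec(W)$ is smooth at $\gamma$.
\end{lem}

\begin{proof}
Let $W' \subset W^\sm$ be a dense open set over which $p$ is smooth and all
fibres are rationally connected and meet $V'$. By (F2) some member of $H$
meets $W'$. After shrinking $H$, we may therefore fix distinct points
$t_0, \ldots, t_{2g} \in C$ which every $s \in H$ maps into $W'$. Put
$$
P = \{ (s, v_0, \ldots, v_{2g}) \mid s \in H,\ v_i \in V',\
p(v_i) = s(t_i) \}.
$$
This is a smooth variety, being smooth over $H$ with irreducible fibres. The
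rule $\gamma \mapsto (p\gamma, \gamma(t_0), \ldots, \gamma(t_{2g}))$ defines
a morphism to $P$ from an open subscheme $G \subset \Sec(V)$. It is
surjective on $k$-points: apply Theorem \ref{thm-GHS} to a resolution of the
component of $V \times_{W,s} C$ which dominates $C$. Now $G$ is a countable
union of smooth locally closed subvarieties and $k$ is uncountable, so one of
these dominates $P$. By generic smoothness there is a $\gamma \in G$ at which
the differential
$$
H^0(\gamma^*T_{V/C}) \longrightarrow
\Big\{ (u, (w_i)) \in H^0(s^*T_{W/C}) \oplus
\bigoplus\nolimits_i T_{V/C}|_{\gamma(t_i)}
\ \Big|\ dp(w_i) = u(t_i) \Big\}
$$
is surjective. Here $s = p\gamma$.

\mni
Every $u$ occurs on the right hand side. Thus
$dp : \gamma^*T_{V/C} \to s^*T_{W/C}$ is surjective on global sections. Its
target is globally generated, so it is surjective, and $p$ is smooth along
$\gamma$. Put $\cE = \gamma^*T_p$. Taking $u = 0$ shows that
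$H^0(\cE) \to \bigoplus_i \cE|_{t_i}$ is surjective. Hence the sections of
$\cE$ vanishing at $t_1, \ldots, t_{2g}$ generate $\cE$ at $t_0$. They give a
generically surjective map
$\OO_C(t_1 + \ldots + t_{2g})^{\oplus r} \to \cE$, so $\cE$ is free by (F1).
The last sentence of the lemma follows from (F1) and (F2).
\end{proof}

\section{Lines and combs}
\label{sec-lines}

\noindent
Let $f : X \to C$ be a surjective morphism from a smooth projective variety,
and let $\cL$ be an $f$-ample invertible sheaf. Degrees of curves in $X$ are
taken with respect to $\cL$. A \emph{line} is a morphism of degree $1$ from
$\PP^1$ to a fibre of $f$. Lines can neither break nor have automorphisms. So
the Kontsevich spaces $\ol{F}$ of lines and $\ol{M}$ of pointed lines are
projective schemes. We have the universal $\PP^1$-bundle and the evaluation
$$
\ol{F} \xleftarrow{\ \Phi\ } \ol{M} \xrightarrow{\ \ev\ } X.
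$$
Let $F \subset \ol{F}$ and $M = \Phi^{-1}(F)$ be the open sets of free lines.

\mni
For a family of free lines $\pi : R \to T$, $h : R \to X$, put
$N_R = \mathrm{coker}(T_\pi \to h^*T_f)$. The deformations of a pointed free
line $(\ell, x)$ which fix the image of $x$ have tangent space
$H^0(N_\ell(-x))$ and obstruction space $H^1(N_\ell(-x)) = 0$. Thus
$\ev : M \to X^\sm$ is smooth. If $\sigma$ is a section of $\pi$ and
$\gamma : T \to M$ classifies $(R, \sigma)$, then
\begin{equation}
\label{eq-tangent}
\gamma^*T_{\ev} = \pi_*(N_R(-\sigma)), \qquad
\gamma^*T_\Phi = \sigma^*T_\pi = \sigma^*\OO_R(\sigma).
\end{equation}
The scheme $M_2 = M \times_F M$ parametrizes free lines with two marked
points. The space of chains of $n$ free lines is the $n$-fold product
$\Ch_n = M_2 \times_X \ldots \times_X M_2$, in which the second point of each
line is matched with the first point of the next. It comes with evaluations
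$\ev_0, \ldots, \ev_n : \Ch_n \to X$.

\begin{hyp}
\label{hyp}
Let $f : X \to C$ and $\cL$ be as above. We assume that the geometric generic
fibre of $f$ is irreducible, and that
\begin{enumerate}
\item the geometric generic fibre of $\ev : \ol{M} \to X$ is rationally
connected, and
\item for some $n \geq 1$, the geometric generic fibre of
$(\ev_0, \ev_n) : \Ch_n \to X \times_C X$ is rationally connected.
\end{enumerate}
\end{hyp}

\noindent
These conditions depend only on the geometric generic fibre of $f$. They say
that it is rationally simply connected by chains of free lines.

\begin{lem}
\label{lem-freeline}
In Situation \ref{hyp}, let $V$ be a smooth variety with a morphism to
$\ol{M}$. Suppose the composite $V \to X$ is smooth at $v$ and maps $v$ into
$X^\sm$. Then $v$ maps into $M$. Consequently there is a dense open
$X^\circ \subset X$ such that $\ev^{-1}(X^\circ) \subset M$ and all fibres of
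$\ev$ over $X^\circ$ are smooth, projective and rationally connected.
\end{lem}

\begin{proof}
\'Etale locally near $v$, the family of lines is a morphism
$\PP^1 \times V \to X$ with marked point $0$. Let $\ell : \PP^1 \to X$ be the
line at $v$. Tangent vectors at $v$ give global sections of $\ell^*T_X$, and
these span the fibre at $0$. As we are on $\PP^1$, the bundle $\ell^*T_X$ is
globally generated. The map
$df : \ell^*T_X \to \ell^*f^*T_C \cong \OO_{\PP^1}$ is nonzero. So it sends
some global section to $1$, and is a split surjection. Thus $\ell$ lies in
$X^\sm$ and $\ell^*T_f$ is globally generated.

\mni
By generic smoothness it follows that no subvariety of $\ol{M} \setminus M$
dominates $X$. The last assertion now follows from \ref{hyp}(1) and Theorem
\ref{thm-KMM}.
\end{proof}

\noindent
A scheme which is smooth over an irreducible base, with irreducible generic
fibre, is irreducible. Hence $M$ is a smooth variety. Each $\ev_i$ is a
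composite of base changes of $\ev : M \to X$ and of $\Phi$ along dominant
maps. So $\Ch_n$ is a smooth variety too, and each $\ev_i$ is smooth.

\begin{defn}
\label{defn-component}
A \emph{component} is a connected component $\cZ$ of the stack of free nodal
sections of $X$. By Lemma \ref{lem-smooth} it is irreducible, and its
sections form a dense open smooth variety $\cZ^\se$. All its members have the
same degree. A \emph{comb} is a free section of $X$ with free lines, the
\emph{teeth}, attached at finitely many distinct points (possibly none).
\end{defn}

\begin{lem}
\label{lem-plus}
In Situation \ref{hyp}, let $\cZ$ be a component. Let $I(\cZ)$ be the stack
of pairs $(a, \mu) \in \cZ \times M$ such that $\ev(\mu) = a(t)$ for a point
$t$ of the handle which is not a node. Then $I(\cZ)$ is irreducible. Hence
all the curves obtained by attaching $\mu$ to $a$ at $t$ lie in a single
component.
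\end{lem}

\begin{proof}
The pairs $(a,t)$ with $t$ not a node form an open substack $\cU$ of
$\cZ \times C$. It is irreducible, and it dominates $X$ by (F2). Therefore
$I(\cZ) = \cU \times_X M$ is smooth over $\cU$ with irreducible generic
fibre. By (F3), gluing maps $I(\cZ)$ to the stack of free nodal sections.
\end{proof}

\noindent
We write $\cZ^{+1}$ for this component, and $\cZ^{+m}$ for the result of
repeating the construction $m$ times. Attaching $m$ free lines to the handle
of any member of $\cZ$ gives a member of $\cZ^{+m}$.

\begin{notat}
\label{notat-Ze}
By \ref{hyp}(2) and Theorem \ref{thm-KMM}, the geometric generic fibre of $f$
is rationally connected. So Lemma \ref{lem-lift}, with $V = X$ and $W = C$,
provides a free section. We fix one component $\cZ$, say of degree $e_0$, and
put $\cZ_e = \cZ^{+(e-e_0)}$ for $e \geq e_0$.
\end{notat}

\section{Paths of sections}
\label{sec-paths}

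\noindent
Let $\Sigma^e = \Sigma^e(X/C/k)$ be the Kontsevich stack of \emph{stable
sections} of degree $e$. These are the stable maps of genus $g$ to $X$ which
have degree $1$ over $C$ and degree $e$ with respect to $\cL$. Its coarse
space is projective. The free stable sections without nontrivial
automorphisms form an open substack $\Sigma^e_*$, which is a smooth
quasi-projective scheme. It contains all combs of degree $e$. Consider the
equivalence relation on $\Sigma^e_*(k)$ generated by the pairs of points that
lie in the image of a morphism from an open subset of $\PP^1$ to
$\Sigma^e_*$. Equivalent points will be called \emph{linked}. Linked points
belong to the same component.

\begin{defn}
\label{defn-path}
In Situation \ref{hyp}, a \emph{ruled surface} is a $\PP^1$-bundle
$\pi : R \to C$ with a $C$-morphism $h : R \to X$ whose fibres are lines,
free or not. Two sections of $X$ are \emph{adjacent} if they are of the form
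$h\sigma$ and $h\sigma'$ for sections $\sigma, \sigma'$ of one ruled surface.
A section is \emph{good} if it is free and meets $X^\circ$. A \emph{path} is
a finite sequence of good sections, each adjacent to the next.
\end{defn}

\noindent
By (F2), a general section in any component is good. For sections
$\sigma, \sigma'$ of a ruled surface and divisors $D, D'$ on $C$ we have
\begin{equation}
\label{eq-abel}
\sigma + \pi^*D \sim \sigma' + \pi^*D'
\quad \Longleftrightarrow \quad
(h\sigma)^*\cL\,(D) \cong (h\sigma')^*\cL\,(D').
\end{equation}
Indeed, the homomorphism $\Pic(R) \to \Pic(C)$,
$A \mapsto \pi_*(c_1(h^*\cL) \cdot A)$, takes the two classes on the left to
the two on the right. It is a left inverse of $\pi^*$, and the classes on the
left differ by a pullback from $C$.

\begin{lem}
\label{lem-path}
In Situation \ref{hyp}, let $s_0, \ldots, s_r$ be a path and let
$\xi \in \Pic^e(C)$. Suppose that for each $i$ either
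$\deg s_i \leq e - c$ or $s_i^*\cL \cong \xi$. Then some comb of degree $e$
with handle $s_0$ is linked to some comb of degree $e$ with handle $s_r$.
\end{lem}

\begin{proof}
The sheaf $\xi \otimes s_i^*\cL^{-1}$ is very ample or trivial. So we can
choose a reduced effective divisor $D_i \subset s_i^{-1}(X^\circ)$, possibly
empty, with $s_i^*\cL\,(D_i) \cong \xi$. The combs with handle $s_i$ and
teeth attached at $D_i$ are parametrized by
$$
Q_i = \prod\nolimits_{t \in D_i} \ev^{-1}(s_i(t)).
$$
This variety is smooth, projective and rationally connected. So these combs
are all linked to each other.

\mni
It remains to link one comb of $Q_{i-1}$ to one comb of $Q_i$. Write
$s_{i-1} = h\sigma$ and $s_i = h\sigma'$ on a ruled surface $R$. The curves
$\sigma + \pi^*D_{i-1}$ and $\sigma' + \pi^*D_i$, mapped to $X$ by $h$, are
combs in $Q_{i-1}$ and $Q_i$. They are linearly equivalent by
\eqref{eq-abel}, so they are equal or span a pencil. Every reduced member of
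the pencil is a section together with distinct fibres, and thus gives a
stable section without automorphisms. Being reduced and being free are open
conditions. Hence an open subset of the pencil containing both curves maps to
$\Sigma^e_*$.
\end{proof}

\begin{prop}
\label{prop-connect}
In Situation \ref{hyp}, let $\cY$ and $\cY'$ be components. There are an
integer $E$ and a dense open subset of $\cY^\se \times (\cY')^\se$ such that
every pair in this subset is joined by a path of sections of degree $\leq E$.
\end{prop}

\begin{proof}
Choose a smooth projective compactification $V$ of $\Ch_n$ to which all the
$\ev_i$ extend. Let $V' \subset \Ch_n$ be the dense open set on which every
$\ev_i$ takes values in $X^\circ$. Apply Lemma \ref{lem-lift} to
$(\ev_0, \ev_n) : V \to X \times_C X$ and $H = \cY^\se \times (\cY')^\se$.
The resulting section has a connected open neighbourhood $G \subset \Sec(V)$
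which consists of free sections meeting $V'$ and maps smoothly to $H$. The
image of $G$ is dense and open in $H$.

\mni
For $\gamma \in G$ put $s_i = \ev_i \circ \gamma$. The degree of $s_i$ does
not depend on $\gamma$. The map $\gamma^*T_{V/C} \to s_i^*T_f$ is surjective
over $\gamma^{-1}(V')$, so $s_i$ is free by (F1). It meets $X^\circ$, so it
is good. The $i$th line of the chain, with its two points, defines a morphism
$\gamma^{-1}(V') \to \ol{M} \times_{\ol{F}} \ol{M}$. This extends to $C$ by
properness, and so $s_{i-1}$ is adjacent to $s_i$. Thus $s_0, \ldots, s_n$ is
a path.
\end{proof}

\begin{cor}
\label{cor-same}
In Situation \ref{hyp}, let $\cY$ be a component of degree $e$. Then
$\cY^{+m} = \cZ_{e+m}$ for all $m \gg 0$.
\end{cor}

\begin{proof}
Choose a path from a section in $\cY$ to a section in $\cZ_{e_0}$. For
$m \gg 0$, Lemma \ref{lem-path} links a comb in $\cY^{+m}$ to a comb in
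$\cZ_{e+m}$.
\end{proof}

\section{Twisting curves}
\label{sec-twisting}

\noindent
We begin by recalling \cite[Definitions 11.3 and 11.7]{dJHS}.

\begin{defn}
\label{defn-twisting}
Let $Y$ be a smooth geometric fibre of $f$. A \emph{very twisting scroll} in
$Y$ is a family of lines $\pi : R \to \PP^1$, $h : R \to Y$, together with a
divisor $D$ on $R$ of degree $1$ on the fibres, such that
\begin{enumerate}
\item $\OO_R(D)$ and $N_R = \mathrm{coker}(T_\pi \to h^*T_Y)$ are globally
generated and have $H^1 = 0$, and
\item $H^1(R, N_R(-D-\pi^*A)) = 0$ for every divisor $A$ of degree $\leq 2$
on $\PP^1$.
\end{enumerate}
\end{defn}

\noindent
By a \emph{twisting curve} we mean a free rational curve $\tau$ in a fibre of
$M \to C$ such that $\tau^*T_{\ev}$ is ample and $\deg \tau^*T_\Phi \geq 0$.

\begin{lem}
\label{lem-family}
In Situation \ref{hyp}, suppose that some geometric fibre has a very twisting
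scroll. Then there are a dense open $M' \subset \ev^{-1}(X^\circ)$, a
connected finite \'etale cover $B \to M'$, and a family of twisting curves
$(\tau_b)_{b \in B}$ such that $\tau_b(0)$ is the image of $b$ in $M'$.
\end{lem}

\begin{proof}
A general member of $|D|$ is smooth, so it is a section $\sigma$, and
$\sigma^2 \geq 0$. Restrict the exact sequence
$T_\pi \to h^*T_Y \to N_R \to 0$ to a fibre of $\pi$ or to $\sigma$. The outer
terms become globally generated sheaves on $\PP^1$, hence so does the middle
one. Thus $(R, \sigma)$ defines a curve $\tau$ in $M$ with $\ev \circ \tau$
free. By \eqref{eq-tangent} we have $\deg \tau^*T_\Phi = \sigma^2 \geq 0$,
and the Leray spectral sequence gives $H^1((\tau^*T_{\ev})(-2)) = 0$. So
$\tau^*T_{\ev}$ is ample. Finally $\tau^*T_{M/C}$ is an extension of
$(\ev\circ\tau)^*T_f$ by $\tau^*T_{\ev}$, so $\tau$ is free.

\mni
Twisting curves therefore form a nonempty open subscheme of the $k$-scheme of
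morphisms from $\PP^1$ to fibres of $M \to C$. As they are free, evaluation
at $0$ is a smooth morphism from this subscheme to $M$. It has a section over
some variety \'etale over $M$, and this variety is finite over a dense open
subset of $M$.
\end{proof}

\noindent
We fix such a family for the rest of this section. The curves
$\ev \circ \tau_b$ are free rational curves in $X$, all of the same degree
$d \geq 0$. We do not know whether they deform to trees of lines. The next
lemma shows that this does not matter.

\begin{lem}
\label{lem-absorb}
Assumptions as in Lemma \ref{lem-family}. There is an $e_1 \geq e_0$ with the
following property. Let $e \geq e_1$, let $(a, \mu) \in I(\cZ_e)$ with
$\mu \in M'$, and let $b \in B$ lie over $\mu$. Then the curve
$a \cup (\ev \circ \tau_b)$, glued at $0 \in \PP^1$, lies in $\cZ_{e+d}$.
\end{lem}

\begin{proof}
Choose $(s, \mu_0) \in I(\cZ_{e_0})$ with $s$ a section and $\mu_0 \in M'$.
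This is possible by (F2), because $\ev(M')$ is open in $X$. Note that $s$ is
good. For each of the finitely many $b$ over $\mu_0$, the curve
$s \cup (\ev \circ \tau_b)$ lies in some component $\cY_b$ of degree $e_0+d$.
By Corollary \ref{cor-same} there is an $e_1$ such that
$\cY_b^{+(e-e_0)} = \cZ_{e+d}$ for all these $b$ and all $e \geq e_1$.

\mni
Let $e \geq e_1$. Attach $e - e_0$ free lines to $s$, away from $\ev(\mu_0)$,
to obtain a comb $a_0 \in \cZ_e$. By the choice of $e_1$, the assertion holds
for $(a_0, \mu_0)$ and every $b$ over $\mu_0$. Let $I' \subset I(\cZ_e)$ be
the open substack where $\mu \in M'$. It is irreducible by Lemma
\ref{lem-plus}. Hence every connected component of the finite \'etale cover
$I' \times_{M'} B \to I'$ contains a point over $(a_0, \mu_0)$. Gluing is a
morphism from $I' \times_{M'} B$ to the stack of free nodal sections, so it
maps every connected component into $\cZ_{e+d}$.
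\end{proof}

\begin{prop}
\label{prop-descend}
Assumptions as in Lemma \ref{lem-family}. There is an $e_2 \geq e_0$ such
that the following hold for all $e \geq e_2$.
\begin{enumerate}
\item Every class in $\Pic^e(C)$ is of the form $s^*\cL$ with
$s \in \cZ_e^\se$.
\item For every dense open $U \subset \cZ_e^\se$, a general member of
$\cZ_{e+c}^\se$ is adjacent to a member of $U$.
\end{enumerate}
\end{prop}

\begin{proof}
We first construct a suitable ruled surface. Let $V$ be a projective
resolution of the closure of $M$ in $\ol{M}$ which is an isomorphism over
$M$. Apply Lemma \ref{lem-lift} to $V \to X$, with $V' = M'$ and
$H = \cZ_{e_1}^\se$. The resulting section $\gamma_0$ lies entirely in $M$,
by Lemma \ref{lem-freeline}. It is free, it meets $M'$, and
$H^1(\gamma_0^*T_{\ev}) = 0$. Fix $i_0 \geq c$ with
$i_0 + \deg \gamma_0^*T_\Phi \geq 2g$. Every large $e$ can be written as
$$
e = e_1 + jd + i \qquad \text{with} \qquad i_0 \leq i \leq j - c.
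$$
Indeed, if $d > 0$ take $i < i_0 + d$, and if $d = 0$ take $j$ large.

\mni
Attach $j$ curves $\tau_b$ to $\gamma_0$, at distinct points of
$\gamma_0^{-1}(M')$. This gives a free nodal section $\Gamma$ of $M$ with
$\deg \Gamma^*T_\Phi \geq \deg \gamma_0^*T_\Phi$. Applying Lemma
\ref{lem-absorb} $j$ times, we get $\ev \circ \Gamma \in \cZ_{e-i}$. Choose
smooth points $q_1, \ldots, q_j$, one on each attached curve. The bundle
$(\Gamma^*T_{\ev})(-q_1 - \ldots - q_j)$ is an extension of
$\gamma_0^*T_{\ev}$ by the sum of the sheaves $(\tau_b^*T_{\ev})(-2)$, so it
has $H^1 = 0$. By Lemma \ref{lem-smooth} we can deform $\Gamma$, together
with $q_1 + \ldots + q_j$, to a section of $M$ with a reduced divisor
$\Delta \subset C$ of degree $j$. This section is a ruled surface
$(R, \pi, h)$ with free fibres, together with a section $\sigma$ of $\pi$. By
semicontinuity and \eqref{eq-tangent}, a general such deformation satisfies
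\begin{equation}
\label{eq-surface}
h\sigma \in \cZ_{e-i}, \qquad \sigma^2 + i \geq 2g, \qquad
H^1\big(C, \pi_*(N_R(-\sigma)) \otimes \OO_C(-\Delta)\big) = 0.
\end{equation}

\mni
Next we move $\sigma$ on $R$. Let $D \subset C$ be a reduced divisor of
degree $m \geq i$. In the exact sequence
$$
0 \to \OO_C(D) \to \pi_*\OO_R(\sigma + \pi^*D) \to
\sigma^*\OO_R(\sigma) \otimes \OO_C(D) \to 0
$$
both outer terms have degree $\geq 2g$. So the middle term is globally
generated, and $|\sigma + \pi^*D|$ has no base points. A general member is
smooth, hence a section $\sigma_D$. Since $h\sigma_D$ is a general
deformation on $R$ of the comb $\sigma + \pi^*D$, it lies in $\cZ_{e-i+m}$.
By \eqref{eq-abel} we have $(h\sigma_D)^*\cL \cong (h\sigma)^*\cL\,(D)$. Every
divisor class of degree $i \geq c$ contains a reduced effective divisor, so
the case $m = i$ proves (1).

\mni
For (2), choose effective divisors $D', D'' \leq \Delta$ of degrees $i$ and
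$i + c$. Put $\sigma' = \sigma_{D'}$ and $\sigma'' = \sigma_{D''}$, so that
$h\sigma' \in \cZ_e$ and $h\sigma'' \in \cZ_{e+c}$. The triple
$(R, \sigma', \sigma'')$ is a section $\delta$ of $M_2$. Evaluation at the
first point is a smooth morphism $M_2 \to M \to X$. By \eqref{eq-tangent},
the pullback under $\delta$ of its relative tangent bundle is an extension of
$$
\pi_*(N_R(-\sigma')) \cong \pi_*(N_R(-\sigma)) \otimes \OO_C(-D')
$$
by a line bundle of degree $(\sigma'')^2 = \sigma^2 + 2\deg D'' \geq 2g$. It
has $H^1 = 0$ by \eqref{eq-surface}, because $D' \leq \Delta$. The same
argument applies to the second point. By (F2), both morphisms
$\Sec(M_2) \to \Sec(X)$ are smooth at $\delta$. Hence $\delta$ has an
irreducible open neighbourhood $G$ with smooth morphisms
$$
\cZ_e^\se \longleftarrow G \longrightarrow \cZ_{e+c}^\se.
$$
The two images of a point of $G$ are adjacent. The preimage of $U$ in $G$ is
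open and nonempty, so its image in $\cZ_{e+c}^\se$ is open and dense.
\end{proof}

\section{Main theorem}
\label{sec-main}

\noindent
We can now prove \cite[Theorem 12.1]{dJHS}. From here on $k$ need not be
uncountable.

\begin{thm}
\label{thm-main}
In Situation \ref{hyp}, suppose that some geometric fibre of $f$ has a very
twisting scroll. Then there are irreducible components $Z_e$ of
$\Sigma^e(X/C/k)$, for all $e \gg 0$, with the following properties.
\begin{enumerate}
\item A general point of $Z_e$ is a free section of $f$.
\item The Abel map $\alpha_\cL : s \mapsto s^*\cL$ from $Z_e$ to $\Pic^e(C)$
has nonempty, irreducible and rationally connected geometric generic fibre.
\item For every free section $s$ there is an integer $E(s)$ such that every
comb of degree $e \geq E(s)$ with handle $s$ lies on $Z_e$ and on no other
irreducible component of $\Sigma^e(X/C/k)$. If $s$ lies on $Z_{e'}$, one can
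take $E(s) = e'$.
\end{enumerate}
\end{thm}

\begin{proof}
Neither the hypotheses nor the conclusions are affected by an extension of
algebraically closed fields, so we may take $k$ uncountable. The stable
members of $\cZ_e$ form a smooth irreducible open substack of $\Sigma^e$. Let
$Z_e$ be its closure. This is an irreducible component of $\Sigma^e$, and the
only one through any stable member of $\cZ_e$. Part (1) follows from Lemma
\ref{lem-smooth}. Part (3) follows from Lemma \ref{lem-plus} and Corollary
\ref{cor-same}, applied to the component containing $s$.

\mni
To prove (2), let $e_2$ be as in Proposition \ref{prop-descend}. Apply
Proposition \ref{prop-connect} to the finitely many pairs
$(\cZ_e, \cZ_{e_0})$ with $e_2 \leq e < e_2 + c$, and fix a general
$s_* \in \cZ_{e_0}^\se$. We obtain an integer $E \geq e_2$ and, for these
$e$, dense open sets $U_e \subset \cZ_e^\se$ whose members are joined to
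$s_*$ by paths of sections of degree $\leq E$. By Proposition
\ref{prop-descend}(2) we can choose inductively, for all $e \geq e_2$, a
dense open set $U_{e+c} \subset \cZ_{e+c}^\se$ of good sections, each
adjacent to a member of $U_e$.

\mni
Let $e \geq E + c$ and let $s, s' \in U_e$. Going down from $s$ to $s_*$ and
back up to $s'$, we get a path all of whose other terms have degree
$\leq e - c$. A comb of degree $e$ with handle $s$ or $s'$ has no teeth. So
Lemma \ref{lem-path} shows that $s$ and $s'$ are linked whenever
$s^*\cL \cong (s')^*\cL$.

\mni
Let $\widetilde{Z}$ be a smooth projective compactification of the variety
$\cZ_e \cap \Sigma^e_*$. Since $\Pic^e(C)$ is isomorphic to an abelian
variety, the Abel map extends to a morphism $\widetilde{Z} \to \Pic^e(C)$,
and this morphism contracts all rational curves. It is surjective by
Proposition \ref{prop-descend}(1). A general fibre $A$ is smooth, and
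$A \cap U_e$ is dense in $A$. Any two points of $A \cap U_e$ are linked, so
they are joined by a chain of rational curves in $\widetilde{Z}$. This chain
lies in $A$. Thus $A$ is connected, hence irreducible. By Theorem
\ref{thm-KMM} it is rationally connected, and so is the geometric generic
fibre. As $\widetilde{Z}$ is birational to $Z_e$ over $\Pic^e(C)$, this
proves (2).
\end{proof}

\begin{rmk}
\label{rmk-compare}
Let us compare this with the wording in \cite{dJHS}. The Abel map is there
extended to a morphism on all of $\Sigma^e$, but (2) depends only on its
restriction to a dense open subset of $Z_e$. The porcupines of that paper are
combs in our sense. So the last sentence of (3) says that $(Z_e)$ is a
sequence of the kind constructed in \cite[Lemma 7.4]{dJHS}. Finally, (3)
characterizes $Z_e$ as the unique component containing the combs with handle
$s$, provided of course that there are such combs. They exist in every degree
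$\geq \deg s$ when $s$ is good.
\end{rmk}

\noindent
For completeness we deduce \cite[Corollary 12.2]{dJHS}. Here we quote two
more results, valid over any field $K$ of characteristic $0$. The first is a
case of \cite[Theorem 1.2]{HX}: if a proper morphism from a $K$-variety to a
smooth $K$-variety has rationally connected geometric generic fibre, then its
fibre over any $K$-point contains a geometrically irreducible, rationally
connected $K$-subvariety. The second is the Lang--Nishimura lemma \cite{Nis}:
a proper variety which receives a rational map from a variety with a smooth
rational point has a rational point.

\begin{cor}
\label{cor-main}
Let $S$ be a smooth projective surface over $k$ and let $f : X \to S$ be
proper. Let $U \subset S$ be an open set with finite complement such that
$f^{-1}(U)$ is a smooth variety carrying an $f$-ample invertible sheaf $\cL$.
Suppose that the geometric generic fibre of $f$ is irreducible, is rationally
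simply connected by chains of free lines, and has a very twisting scroll.
Then $f$ has a rational section.
\end{cor}

\begin{proof}
Choose a general pencil of hyperplane sections of $S$. Its base points lie in
the part of $U$ over which $f$ is smooth. Its generic member $C$ is a smooth,
projective, geometrically connected curve over $K = k(\PP^1)$. This curve
maps into $U$, has function field $k(S)$, and has a $K$-point given by a base
point. The scheme $X_C = X \times_S C$ is regular, hence smooth over $K$, and
Theorem \ref{thm-main} applies to $X_C \to C$ over $\ol{K}$.

\mni
Fix a good section $s$ over $\ol{K}$. It has finitely many Galois conjugates.
By part (3) of the theorem, for $e \gg 0$ all conjugates of a comb of degree
$e$ with handle $s$ lie on $Z_e$ and on no other component. So $Z_e$ is Galois
invariant, and its free sections form a geometrically irreducible
$K$-variety. Let $\widetilde{Z}$ be a smooth projective model of it on which
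the Abel map to $\Pic^e_{C/K}$ is a morphism. The target has a $K$-point. By
part (2) and \cite{HX}, the fibre over this point contains a rationally
connected $K$-subvariety, and this has a $K$-point by Theorem \ref{thm-GHS}.
The universal section gives a rational map from $\widetilde{Z}_{K(C)}$ to the
generic fibre of $f$. By the Lang--Nishimura lemma, that fibre has a point
over $K(C) = k(S)$.
\end{proof}

\end{document}
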